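\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\Thc}{\Theta_{\mathrm{c}}}

\title{\bfseries On the nonexistence of convolution-like operators for Brownian motions on compact spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

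\begin{abstract}
\noindent
What prevents a Brownian motion on a compact space from being a L\'evy process for some generalized convolution? Sousa, Guerra and Yakubovich showed that, when the spectrum is simple, no Feller-L\'evy trivializable convolution exists for the Brownian motion on a compact Riemannian manifold or for the reflected Brownian motion on a smooth bounded domain of $\mathbb{R}^d$, $d\geq 2$. Their argument rests on Gaussian bounds for the heat kernel and its gradient, and on the termwise differentiation of eigenfunction expansions.

We give a short proof which uses no heat kernel estimates, eigenfunction expansions or elliptic regularity. The one estimate that is needed follows from the convolution axioms and the Cauchy-Schwarz inequality. The proof covers all bounded domains with $\Cont^3$ boundary, convex or not.

\medskip
\noindent\textbf{Keywords:} Convolution-like operator, reflected Brownian motion, L\'evy process, Neumann Laplacian, product formula, maximal correlation.
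\end{abstract}

\section{Introduction}

Our starting point is a familiar property of the Brownian motion $\{X_t\}$ on the real line, started at the origin: \emph{its semigroup satisfies}
\begin{equation} \label{eq:bismut}
(T_sf)'(0) = \frac1s\,\mathbb{E}\bigl[f(X_s)X_s\bigr], \qquad\text{and hence}\qquad |(T_sf)'(0)| \leq \frac{\|f\|_\infty}{\sqrt{s}}.
\end{equation}
This is the simplest case of Bismut's formula \cite{bismut}. One way to explain it is that $X_s$ is a sum of independent, identically distributed increments whose order does not matter. Such an explanation remains available when addition is replaced by any commutative convolution-like operator, and this observation is the basis of the present paper.

Convolution-like operators which turn a diffusion into a L\'evy-like process are known for many Sturm-Liouville generators; see \cite{bakryhuet,bloomheyer,sgybook}. On certain cone-like surfaces, a whole family of convolutions plays a similar role \cite{sgycone}. The general existence problem was posed by Sousa, Guerra and Yakubovich \cite{sgy} in terms of \emph{Feller-L\'evy trivializable convolutions} (FLTCs). Their main result \cite[Theorem 6.9]{sgy} is negative: \emph{if the spectrum is simple, then there is no FLTC for the Brownian motion on a compact Riemannian manifold, nor for the reflected Brownian motion on a bounded domain of $\mathbb{R}^d$, $d \geq 2$, with $\Cont^{2m+2}$ boundary, $m>\frac d2+1$.}

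The proof in \cite{sgy}, which is the only earlier one known to us, has two stages. The first shows that the identity element $a$ of an FLTC must be a common maximizer of the eigenfunctions (compare \cite[Section 2]{bakryhuet}). The second, which is the difficult one, shows that the eigenfunctions have no common critical point. It combines Gaussian bounds for the heat kernel and its gradient with Mercer's theorem, the Sobolev embedding and an inverse trace theorem. In the Euclidean case it is carried out for convex domains \cite[Proposition 6.6 and Corollary 6.7]{sgy}.

We keep the first stage, for which we include a proof. We also keep the idea of \cite{sgy} of contradicting it by means of a function whose gradient at $a$ is nonzero and tangent to the boundary. The analysis of the second stage is dispensed with altogether: an FLTC, if it exists, provides its own version of the bound \eqref{eq:bismut}, with a covariance in place of the derivative. We therefore never need to know that an eigenfunction is differentiable. The proof of this bound adapts a classical projection argument for symmetric functions of independent random variables, which goes back to Hoeffding \cite{hoeffding} and Efron and Stein \cite{efronstein}. Its closest relative is the maximal correlation inequality for partial sums of Dembo, Kagan and Shepp \cite{dks}. None of these results is assumed below.

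The plan is as follows. Section \ref{sec:background} fixes the definitions. In Section \ref{sec:necessary} we prove the covariance inequality and deduce a necessary condition for the existence of an FLTC on any compact metric space. In Section \ref{sec:nonexistence} we check, with an explicit test function, that Brownian motions violate this condition.

\section{Background} \label{sec:background}

Let $E$ be a compact metric space. We write $\Cont(E)$ and $\mathrm{B}_{\mathrm{b}}(E)$ for the continuous and the bounded Borel complex-valued functions on $E$, with the supremum norm. The sets of complex Borel measures and of probability measures are $\mathcal{M}_{\mathbb{C}}(E)$ and $\mathcal{P}(E)$, and $\mu(f)$ means $\int_E f\,d\mu$.

\subsection{Feller-L\'evy trivializable convolutions}

Let $\{T_t\}_{t\geq0}$ be a Feller semigroup on $E$, with transition kernel $p_{t,x}$ and with generator $(\G,\D(\G))$ in $\Cont(E)$. It is \emph{strong Feller} if $T_t$ maps $\mathrm{B}_{\mathrm{b}}(E)$ into $\Cont(E)$ for $t>0$. We put $\Res f := \int_0^\infty e^{-s}\,T_sf\,ds$. As for any strongly continuous contraction semigroup,
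\begin{equation} \label{eq:semigroup}
T_tu-u=\int_0^t T_s\G u\,ds \qquad\text{and}\qquad u=\Res(u-\G u) \qquad \bigl(u\in\D(\G)\bigr).
\end{equation}

\begin{definition}[{\cite[Definition 2.1]{sgy}}] \label{def:fltc}
An \emph{FLTC} for a strong Feller semigroup $\{T_t\}$ is a bilinear operation $\diamond$ on $\mathcal{M}_{\mathbb{C}}(E)$ with the four properties below.
\begin{enumerate}[itemsep=1pt]
\item[\textbf{I.}] It is weakly continuous, and it makes $\mathcal{M}_{\mathbb{C}}(E)$, with the total variation norm, a commutative Banach algebra whose identity is a Dirac measure $\delta_a$.
\item[\textbf{II.}] If $\mu,\nu\in\mathcal{P}(E)$, then $\mu\diamond\nu\in\mathcal{P}(E)$.
\item[\textbf{III.}] For some \emph{trivializing family} $\Theta\subset\mathrm{B}_{\mathrm{b}}(E)\setminus\{0\}$, the equality $\mu=\mu_1\diamond\mu_2$ is equivalent to $\mu(\vartheta)=\mu_1(\vartheta)\,\mu_2(\vartheta)$ for all $\vartheta\in\Theta$.
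\item[\textbf{IV.}] There are measures $\gamma_t\in\mathcal{P}(E)$ with $\gamma_{t+s}=\gamma_t\diamond\gamma_s$ and $p_{t,x}=\gamma_t\diamond\delta_x$ for all $s,t\geq0$ and $x\in E$.
\end{enumerate}
\end{definition}

Taking $\mu_1=\mu_2=0$ in III shows that only the zero measure annihilates $\Theta$. Taking $x=a$ in IV gives $\gamma_t(f)=(T_tf)(a)$; in particular, $\gamma_t\to\delta_a$ weakly as $t\downarrow0$.

\subsection{Brownian motions on domains and manifolds} \label{sub:brownian}

The state spaces to which our results will be applied are of two kinds:
\begin{enumerate}[itemsep=1pt]
\item[\textbf{(A)}] the closure of a bounded domain of $\mathbb{R}^d$, $d\geq2$, with $\Cont^3$ boundary;
\item[\textbf{(B)}] a smooth compact Riemannian manifold of dimension $d\geq1$, which may have a boundary if $d\geq2$.
\end{enumerate}
Let $\mathbf{m}$ be the volume measure, and let $\{T_t^{(2)}\}$ be the self-adjoint semigroup on $L^2(E,\mathbf{m})$ of the Dirichlet form $\mathcal{E}(u,v)=\frac12\int_E\langle\nabla u,\nabla\overline{v}\rangle\,d\mathbf{m}$ on $H^1(E)$. The \emph{Brownian semigroup} is the strong Feller semigroup $\{T_t\}$ on $E$ such that $T_tf=T_t^{(2)}f$ a.e.\ for $f\in\Cont(E)$; the process is reflected at the boundary, if there is one. This is the setting of \cite[Examples 2.2 and 2.4]{sgy}; see also \cite{basshsu}. The spectrum is \emph{simple} if every eigenvalue of $T_1^{(2)}$ has multiplicity one.

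Let $\mathcal{N}$ be the algebra of real functions in $\Cont^2(E)$ whose normal derivative vanishes on $\partial E$. Then
\begin{equation} \label{eq:domain}
\mathcal{N}\subset\D(\G), \qquad \G u=\tfrac12\Delta u \quad (u\in\mathcal{N}).
\end{equation}
Indeed, for $u\in\mathcal{N}$, Green's formula gives $\mathcal{E}(u,v)=-\frac12\int_E(\Delta u)\,\overline{v}\,d\mathbf{m}$ for all $v\in H^1(E)$. So $u$ is in the domain of the $L^2$-generator, and $T_tu-u=\frac12\int_0^tT_s\Delta u\,ds$ a.e. Both sides are continuous, hence equal everywhere, and \eqref{eq:domain} follows on dividing by $t$ and letting $t\downarrow0$.

\section{A necessary condition on compact metric spaces} \label{sec:necessary}

In this section $\diamond$ is an FLTC for a strong Feller semigroup $\{T_t\}$ on a compact metric space $E$, and $a$, $\Theta$, $\gamma_t$ are as in Definition \ref{def:fltc}. We put $\Thc:=\Theta\cap\Cont(E)$.

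\subsection{The trivializing functions}

Part (a) of the first proposition is essentially \cite[Proposition 3.1]{sgy}.

\begin{proposition} \label{prop:characters}
\textbf{\emph{(a)}} Every $\vartheta\in\Thc$ satisfies $\vartheta(a)=\|\vartheta\|_\infty=1$, and there is $\lambda\in\mathbb{C}$ such that $\gamma_t(\vartheta)=e^{-\lambda t}$ and $T_t\vartheta=e^{-\lambda t}\vartheta$ for all $t\geq0$.

\noindent\textbf{\emph{(b)}} The linear span of $\Thc$ is dense in $\Cont(E)$.
\end{proposition}

\begin{proof}
\textbf{(a)} For $\vartheta\in\Theta$, conditions III and IV give
\[
\vartheta(x)\,\vartheta(y)=(\delta_x\diamond\delta_y)(\vartheta), \qquad T_t\vartheta=\gamma_t(\vartheta)\,\vartheta.
\]
With $y=a$ we get $\vartheta(a)=1$. With $y=x$ and condition II we get $\|\vartheta\|_\infty^2\leq\|\vartheta\|_\infty$. If $\vartheta$ is continuous, then $t\mapsto\gamma_t(\vartheta)=(T_t\vartheta)(a)$ is continuous, multiplicative and equal to $1$ at $t=0$, so it is an exponential.

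\textbf{(b)} If $\vartheta\in\Theta\setminus\Thc$, then $\gamma_t(\vartheta)=0$ for $t>0$, because $\gamma_t(\vartheta)\,\vartheta=T_t\vartheta$ is continuous. Hence, if a measure $\mu$ annihilates $\Thc$, then $\gamma_t\diamond\mu$ annihilates all of $\Theta$ and is therefore zero. Letting $t\downarrow0$ yields $\mu=\delta_a\diamond\mu=0$. The Hahn-Banach and Riesz representation theorems give the claim.
\end{proof}

\subsection{A covariance inequality}

The next proposition is our counterpart of \eqref{eq:bismut}.

\begin{proposition} \label{prop:covariance}
Let $s,t>0$, and let $g\in\Cont(E)$ be real with $\gamma_t(g)=0$. Then
\begin{equation} \label{eq:covariance}
\bigl|\gamma_t(g\cdot T_sf)\bigr| \leq \sqrt{\frac{t\,\gamma_t(g^2)}{s}}\;\|f\|_\infty \qquad \bigl(f\in\Cont(E)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By density we may assume that $f=\sum_jc_j\vartheta_j$ is a finite combination of functions $\vartheta_j\in\Thc$, with exponents $\lambda_j$. Write $s=(n-1)t+r$ with $n\in\mathbb{N}$ and $0\leq r<t$, so that $n>s/t$. Define
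\[
F(x_1,\ldots,x_n):=(\gamma_r\diamond\delta_{x_1}\diamond\cdots\diamond\delta_{x_n})(f)=\sum_jc_j\,e^{-\lambda_jr}\,\vartheta_j(x_1)\cdots\vartheta_j(x_n).
\]
The first expression and condition II show that $|F|\leq\|f\|_\infty$. Let $\xi_1,\ldots,\xi_n$ be independent with law $\gamma_t$. The second expression shows that, for each $i$,
\[
\mathbb{E}\bigl[g(\xi_i)\,F(\xi_1,\ldots,\xi_n)\bigr]=\sum_jc_j\,e^{-\lambda_jr}\,e^{-\lambda_j(n-1)t}\,\gamma_t(g\vartheta_j)=\gamma_t(g\cdot T_sf).
\]
The variables $g(\xi_i)$ are independent and centred. Summing over $i$ and using the Cauchy-Schwarz inequality, we obtain
\[
n\,\bigl|\gamma_t(g\cdot T_sf)\bigr| \leq \|f\|_\infty\,\mathbb{E}\Bigl|\sum_{i=1}^ng(\xi_i)\Bigr| \leq \|f\|_\infty\sqrt{n\,\gamma_t(g^2)}.
\]
Since $n>s/t$, this proves \eqref{eq:covariance}.
\end{proof}

\subsection{Degeneracy of the generator at the identity}

We now show that real trivializing functions force the generator to degenerate at $a$. As a guide to the proof, one may think of $\Lambda_t(u)$ below as an approximation of $\langle\nabla h(a),\nabla u(a)\rangle$.

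\begin{proposition} \label{prop:degeneracy}
Assume that all functions in $\Thc$ are real. Let $h$ be a real function such that $h,h^2,h^4\in\D(\G)$ and $h(a)=\G(h^4)(a)=0$. Then $\G(h^2)(a)=0$.
\end{proposition}

\begin{proof}
Put $C:=\|\G(h^2)\|_\infty^{1/2}$. Since $\gamma_t(u)=(T_tu)(a)$, the hypotheses and \eqref{eq:semigroup} give $\gamma_t(h^2)\leq C^2t$ for all $t>0$ and, as $t\downarrow0$,
\[
\gamma_t(h)=O(t), \qquad \gamma_t(h^2)=t\,\G(h^2)(a)+o(t), \qquad \gamma_t(h^4)=o(t).
\]
Let $g_t:=h-\gamma_t(h)$, and define linear functionals on $\Cont(E)$ by
\[
\Lambda_t(u):=\frac1t\,\gamma_t(g_t\,u).
\]
Then $\Lambda_t(h)=\frac1t\bigl(\gamma_t(h^2)-\gamma_t(h)^2\bigr)\to\G(h^2)(a)$, so we must prove that $\Lambda_t(h)\to0$.

As $\gamma_t(g_t^2)\leq\gamma_t(h^2)\leq C^2t$, Proposition \ref{prop:covariance} gives $|\Lambda_t(T_sf)|\leq Cs^{-1/2}\|f\|_\infty$. Integrating against $e^{-s}ds$, we get
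\begin{equation} \label{eq:uniform}
|\Lambda_t(\Res f)|\leq C\sqrt{\pi}\,\|f\|_\infty \qquad \bigl(t>0,\ f\in\Cont(E)\bigr).
\end{equation}

Next, let $\vartheta\in\Thc$ and $\psi:=1-\vartheta$. Because $\vartheta$ is real and $\|\vartheta\|_\infty=1$, we have $0\leq\psi\leq2$ and $\lambda\geq0$. Thus $\gamma_t(\psi)=1-e^{-\lambda t}\leq\lambda t$ and $\gamma_t(\psi^{4/3})\leq2\lambda t$. By H\"older's inequality,
\[
t\,|\Lambda_t(\vartheta)|=|\gamma_t(g_t\,\psi)|\leq\gamma_t(h^4)^{1/4}\,(2\lambda t)^{3/4}+|\gamma_t(h)|\,\lambda t=o(t).
\]
Hence $\Lambda_t(\Res\vartheta)=\Lambda_t(\vartheta)/(1+\lambda)\to0$.

The functionals $\Lambda_t\circ\Res$ are uniformly bounded by \eqref{eq:uniform}, and they tend to zero on the dense subspace spanned by $\Thc$. They therefore tend to zero on all of $\Cont(E)$. Taking $f=h-\G h$, for which $\Res f=h$, we conclude that $\Lambda_t(h)\to0$.
\end{proof}

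\section{Nonexistence of convolutions for Brownian motions} \label{sec:nonexistence}

It remains to produce a test function. At a boundary point we use the standard device of subtracting a multiple of a defining function.

\begin{proposition} \label{prop:test}
Let $E$ be of type \emph{(A)} or \emph{(B)}. For each $a\in E$ there exists $h\in\mathcal{N}$ with $h(a)=0$ and $\nabla h(a)\neq0$.
\end{proposition}

\begin{proof}
If $a\notin\partial E$, multiply a coordinate function centred at $a$ by a smooth cutoff which equals $1$ near $a$ and is supported away from $\partial E$.

If $a\in\partial E$, there are an open neighbourhood $U$ of $a$ in $E$ and a real function $\rho\in\Cont^3(U)$ such that $\nabla\rho$ vanishes nowhere and $U\cap\partial E=\{\rho=0\}$. Since $d\geq2$, we can choose a smooth real function $\phi$ with compact support in $U$ such that $\phi(a)=0$ and $\nabla\phi(a)$ is a nonzero vector orthogonal to $\nabla\rho(a)$. Put
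\[
h:=\phi-\rho\,\frac{\langle\nabla\phi,\nabla\rho\rangle}{|\nabla\rho|^2} \quad\text{on } U, \qquad h:=0 \quad\text{elsewhere}.
\]
Then $h\in\Cont^2(E)$ and $h(a)=0$. On $U\cap\partial E$ we have
\[
\nabla h=\nabla\phi-\frac{\langle\nabla\phi,\nabla\rho\rangle}{|\nabla\rho|^2}\,\nabla\rho.
\]
This vector is orthogonal to the normal direction $\nabla\rho$, and at $a$ it equals $\nabla\phi(a)\neq0$.
\end{proof}

We can now prove the theorem of Sousa, Guerra and Yakubovich. Their statement is contained in part (b), since a $\Cont^{2m+2}$ boundary with $m>\frac d2+1$ is of class $\Cont^3$.

\begin{theorem} \label{thm:main}
Let $E$ be the closure of a bounded domain of $\mathbb{R}^d$, $d\geq2$, with $\Cont^3$ boundary, or a compact Riemannian manifold as in \emph{(B)}. Let $\{T_t\}$ be the Brownian semigroup on $E$.
\begin{enumerate}[itemsep=1pt]
\item[\textbf{\emph{(a)}}] If $\{T_t\}$ has an FLTC, then its trivializing family contains a continuous function which is not real-valued.
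\item[\textbf{\emph{(b)}}] If $T_1^{(2)}$ has simple spectrum, then $\{T_t\}$ has no FLTC.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(a)} Let $\delta_a$ be the identity of an FLTC, and take $h$ from Proposition \ref{prop:test}. The functions $h,h^2,h^4$ lie in the algebra $\mathcal{N}$. By \eqref{eq:domain} they lie in $\D(\G)$, and
\[
\G(h^2)=h\,\Delta h+|\nabla h|^2, \qquad \G(h^4)=2h^3\Delta h+6h^2|\nabla h|^2.
\]
Thus $\G(h^4)(a)=0$, while $\G(h^2)(a)=|\nabla h(a)|^2>0$. By Proposition \ref{prop:degeneracy}, the functions in $\Thc$ cannot all be real.

\textbf{(b)} Suppose that an FLTC exists, and let $\vartheta\in\Thc$. By Proposition \ref{prop:characters}, $\vartheta$ is an eigenfunction of $T_1^{(2)}$; it is nonzero in $L^2(E,\mathbf{m})$ because it is continuous and $\vartheta(a)=1$. The operator $T_1^{(2)}$ is self-adjoint and commutes with complex conjugation, so $\overline{\vartheta}$ is an eigenfunction for the same eigenvalue. By simplicity, $\overline{\vartheta}=c\,\vartheta$ for some constant $c$, and evaluation at $a$ gives $c=1$. Every function in $\Thc$ is therefore real, which contradicts (a).
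\end{proof}

\begin{remark}
Non-real trivializing functions do occur: on a flat torus the group convolution is an FLTC for the Brownian motion, and it is trivialized by the complex exponentials. The restriction $d\geq2$ for domains is also needed, because an interval carries an FLTC with real trivializing functions and with its identity at an endpoint \cite[Example 6.1]{sgy}. At an endpoint there is no tangential direction, so Proposition \ref{prop:test} fails there.
\end{remark}

\begin{remark}
The construction in Proposition \ref{prop:test} is local, and \eqref{eq:domain} holds for the resulting functions on any bounded Lipschitz domain. On such a domain in dimension $d\geq2$, the identity of an FLTC with real trivializing functions must therefore be a boundary point near which the boundary is not of class $\Cont^3$. For a polygon it must be a vertex, as is the case for the convolution on a rectangle in \cite[Example 6.1]{sgy}.
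\end{remark}

\end{document}
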